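\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dH}{d_{\mathbb{H}}}
\newcommand{\nb}{\overline{n}}
\newcommand{\mb}{\overline{m}}
\newcommand{\sbar}{\overline{s}}
\newcommand{\ab}{\overline{a}}
\newcommand{\bb}{\overline{b}}
\newcommand{\cb}{\overline{c}}
\newcommand{\ee}{\varepsilon}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{pb}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

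\begin{document}

\title[Sharp stability of Hamming concentration]{Sharp stability of Hamming concentration under sums, and a non-Asplund space with concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hamming graphs, concentration properties, unconditional sums, James tree space, Asplund spaces}

\begin{abstract}
We compute the Hamming concentration constants of an $\ell_p$-sum of Banach spaces exactly. We determine which unconditional sums preserve the properties HFC$_{p,d}$ and HIC$_{p,d}$, with optimal constants, and we show that HIC$_{p,d}$ is also preserved by James tree sums. As an application, there is a separable Banach space with non-separable dual that has HIC$_{p,d}$ for every $p\in(1,\infty)$. This answers a question of Fovelle. We also show that the non-directional properties HFC$_p$ and HIC$_p$ are not stable under $\ell_p$-sums.
\end{abstract}

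\maketitle

\section{Introduction}

Kalton and Randrianarivony \cite{KR} discovered that a Lipschitz map from a Hamming graph into a reflexive asymptotically uniformly smooth space must concentrate on an infinite subgraph. This phenomenon is now a standard obstruction to coarse Lipschitz embeddings. Lancien and Raja \cite{LR} obtained a version for quasi-reflexive spaces, in which only interlaced pairs of vertices are compared, and Causey \cite{Causey} weakened the smoothness assumption. Fovelle \cite{Fov1} expressed these results through two properties, HFC$_{p,d}$ and HIC$_{p,d}$, and studied their behaviour under sums.

We write $h_p^F(X)$ and $h_p^I(X)$ for the infimum of the numbers $\lambda$ such that $X$ has $\lambda$-HFC$_{p,d}$, respectively $\lambda$-HIC$_{p,d}$ (see Section 2 for the definitions). The symbol $*$ stands for either $F$ or $I$. The known results on sums are the following.

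\begin{theorem}[Fovelle]\label{thm:known}
Let $p\in(1,\infty)$, let $(X_n)$ be Banach spaces and let $\lambda=\sup_n h_p^*(X_n)$.
\begin{enumerate}
\item[(i)] \cite{Fov1} If $E$ is reflexive and has a normalized $1$-unconditional basis that is $p$-convex with constant $1$, then $h_p^*\big((\sum_n X_n)_E\big)\le\lambda+2$.
\item[(ii)] \cite{Fov2} For $E=\ell_p$, one has $h_p^*\big((\sum_n X_n)_{\ell_p}\big)\le\max\{2,\lambda\}$.
\end{enumerate}
\end{theorem}

Since (ii) can be iterated transfinitely, it produces spaces with concentration and arbitrarily large countable Szlenk index. This led Fovelle to ask whether a space with HIC$_{p,d}$ must at least be Asplund \cite[Problem 1]{Fov2}.

We improve Theorem \ref{thm:known} in three steps. The first replaces (ii) by an exact formula.

\begin{theorem}\label{thm:lp}
Let $p\in(1,\infty)$, let $(X_n)$ be non-zero Banach spaces and let $X=(\sum_nX_n)_{\ell_p}$. Then
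\[
h_p^I(X)=\max\Big\{1,\ \sup_n h_p^I(X_n)\Big\},\qquad
h_p^F(X)=\max\Big\{2^{1-1/p},\ \sup_n h_p^F(X_n)\Big\}.
\]
\end{theorem}

The second treats all unconditional sums. It removes the additive loss from (i) and shows that the remaining hypotheses and constants are optimal. We denote by $M^{(p)}(E)\in[1,\infty]$ the $p$-convexity constant of $E$.

\begin{theorem}\label{thm:E}
Let $p\in(1,\infty)$, let $E$ have a normalized $1$-unconditional basis and let $M=M^{(p)}(E)$.
\begin{enumerate}
\item[(a)] If $E$ is reflexive and $M<\infty$, then every sum $X=(\sum_nX_n)_E$ satisfies
\[
h_p^I(X)\le M\max\Big\{2^{1/p},\ \sup_n h_p^I(X_n)\Big\},\qquad
h_p^F(X)\le M\max\Big\{2,\ \sup_n h_p^F(X_n)\Big\}.
\]
\item[(b)] For every infinite-dimensional Banach space $Z$, one has $h_p^*(E(\ell_p(Z)))\ge M\,h_p^*(Z)$.
\item[(c)] If $E$ is not reflexive or $M=\infty$, then $E(\ell_p)$ fails HIC$_{p,d}$.
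\end{enumerate}
Moreover, there is a reflexive $E$ with $M=1$ for which both inequalities in \emph{(a)} are equalities, for every sequence $(X_n)$ of non-zero spaces.
\end{theorem}

Theorem \ref{thm:lp} and parts (a) and (b) together give $h_p^*(E(\ell_p(Z)))=M\,h_p^*(Z)$, for $E$ as in (a), as soon as $h_p^*(Z)$ reaches the threshold $2^{1/p}$ or $2$.

Unconditional sums of the kind in (a) preserve the Asplund property, so they cannot settle Fovelle's question. The third step therefore goes beyond unconditional sums. For a space $E$ with a symmetric basis, we consider the James tree sum $JT_E(Z)$, defined in Section 2. It contains $E(Z)$ isometrically, and $JT_{\ell_2}(\R)$ is the James tree space $JT$ of \cite{James}.

\begin{theorem}\label{thm:tree}
Let $p\in(1,\infty)$ and let $E$ be a reflexive space with a normalized $1$-symmetric basis such that $M=M^{(p)}(E)<\infty$. Then, for every Banach space $Z$,
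\[
h_p^I(JT_E(Z))\le M\big(h_p^I(Z)+8\big).
\]
\end{theorem}

\begin{corollary}\label{cor:asplund}
The space $JT$ has HIC$_{2,d}$. There is a separable Banach space with non-separable dual that has HIC$_{p,d}$ for every $p\in(1,\infty)$.
\end{corollary}

The range of $p$ is the largest possible, because the endpoint property HIC$_\infty$ forces a space to be asymptotic-$c_0$ \cite{Fov1}, and hence Asplund. Nor can HIC be replaced by HFC, which implies reflexivity (see \cite[Section 2]{Fov1}).

Two ingredients of the proofs come from earlier work. Splitting a sum into a finite head and a tail, and treating the head by Ramsey's theorem, is the method of \cite{Fov1,Fov2}. Decomposing a map on a Hamming graph into successive blocks is a gliding hump argument in the spirit of \cite{KR,BLS}. The optimal constants come from estimating the head and the blocks against the same edges of the graph. For tree sums, the head has to be enlarged by finitely many infinite branches. Embeddings into $JT$ of Kalton's interlacing graphs, which carry a different metric, are studied in \cite{JKS}.

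Section 2 fixes the notation, and Section 3 contains the proofs of the three theorems. In Section 4 we prove Corollary \ref{cor:asplund} and show that Theorem \ref{thm:lp} has no analogue for the non-directional properties. Section 5 discusses continuous sums and what remains open.

\section{Definitions and notation}

Banach spaces are real and may be finite-dimensional. Throughout, $p\in(1,\infty)$.

\subsection{Hamming graphs}

The letter $\M$, with or without decorations, denotes an infinite subset of $\N$. We write $[\M]^k$ for the set of increasing $k$-tuples $\nb=(n_1,\dots,n_k)$ in $\M$, with the distance $\dH(\nb,\mb)=|\{j: n_j\ne m_j\}|$. The interlaced pairs and the edges in direction $j$ are
\begin{align*}
I_k(\M)&=\{(\nb,\mb)\in[\M]^k\times[\M]^k:\ n_1<m_1<\dots<n_k<m_k\},\\
H_j(\M)&=\{(\nb,\mb)\in[\M]^k\times[\M]^k:\ n_j<m_j,\ n_i=m_i\text{ for }i\ne j\}.
\end{align*}
We identify them with $[\M]^{2k}$ and $[\M]^{k+1}$. For a bounded map $f$ from $[\M]^k$ into a Banach space, put
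\[
\Lip_j(f)=\sup_{(\nb,\mb)\in H_j(\M)}\|f(\nb)-f(\mb)\|,\qquad
\sigma_p(f)=\Big(\sum_{j=1}^k\Lip_j(f)^p\Big)^{1/p}.
\]
Since $\dH$ is the path metric given by these edges, $\Lip(f)=\max_j\Lip_j(f)$. In particular, $f$ is constant if $\sigma_p(f)=0$.

Let $\M^\circ$ consist of the first, third, fifth, \dots\ elements of $\M$. For every $\nb\in[\M^\circ]^k$ and every $j$, there is $\nb'$ with $(\nb,\nb')\in H_j(\M)$.

By Ramsey's theorem, a map from $[\N]^r$ to a finite set is constant on some $[\M]^r$. Hence a bounded real function on $[\N]^r$ has arbitrarily small oscillation on a suitable $[\M]^r$.

We fix a free ultrafilter $\U$ on $\N$. A set $A\subset[\N]^r$ is \emph{large} if $\lim_{n_1,\U}\cdots\lim_{n_r,\U}1_A(\nb)=1$. The large sets form an ultrafilter $\U^r$. We use the following standard fact.
\begin{equation}\label{eq:large}
\begin{gathered}
\text{Given finitely many large sets }A_i\subset[\N]^{r},\\
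\text{there is }\M\text{ with }[\M]^r\subset A_i\text{ for all }i.
\end{gathered}
\end{equation}
To see this, choose the elements of $\M$ one at a time, so that each tuple of chosen elements has a large set of completions in $\bigcap_iA_i$.

\subsection{Sums of Banach spaces}

Let $E$ have a normalized $1$-unconditional basis $(e_n)$. Order and powers in $E$ are taken coordinatewise. The constant $M^{(p)}(E)$ is the least $M\in[1,\infty]$ such that
\[
\Big\|\Big(\sum_{l=1}^r|u_l|^p\Big)^{1/p}\Big\|\le M\Big(\sum_{l=1}^r\|u_l\|^p\Big)^{1/p}
\quad\text{for all }r\text{ and }u_1,\dots,u_r\in E.
\]
We say that $E$ is $p$-convex if it is finite. By a theorem of James, $E$ is reflexive if and only if it contains neither $c_0$ nor $\ell_1$, and its basis is then boundedly complete. A $p$-convex space does not contain $\ell_1$. We refer to \cite{LT} for these facts.

The sum $(\sum_nX_n)_E$ consists of the sequences $x=(x_n)$, $x_n\in X_n$, such that $|x|:=\sum_n\|x_n\|e_n$ converges in $E$. Its norm is $\|x\|=\|\,|x|\,\|_E$. We write $E(Z)$ when all $X_n$ equal $Z$.

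Let $\T$ be the tree of finite sequences of $0$'s and $1$'s, ordered by extension $\preceq$. The length of a node $s$ is $|s|$. A \emph{branch} is a maximal chain; the branches form a Cantor set. A \emph{segment} is a set $S=\{r: s\preceq r\preceq t\}$ with $s\preceq t$, and $s=\min S$ is its \emph{initial node}. A \emph{disjoint family} is a finite family of pairwise disjoint segments.

Suppose that the basis of $E$ is $1$-symmetric, and index it by $\T$. For a finitely supported $x:\T\to Z$, put $x(S)=\sum_{s\in S}x(s)$ and
\[
\|x\|_{\Sc}=\Big\|\sum_{S\in\Sc}\|x(S)\|\,e_{\min S}\Big\|_E,\qquad \|x\|=\sup_{\Sc}\|x\|_{\Sc},
\]
where $\Sc$ ranges over the disjoint families. The \emph{James tree sum} $JT_E(Z)$ is the completion for this norm. It is a variant of the construction in \cite{James}; see \cite{BHO} for related ones. The vectors supported on an infinite antichain form an isometric copy of $E(Z)$.

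\subsection{Definitions of concentration properties}

An \emph{$F$-pair} of $\M$ is any pair of elements of $[\M]^k$. An \emph{$I$-pair} of $\M$ is an element of $I_k(\M)$.

\begin{definition}[\cite{Fov1}]
A Banach space $X$ has \emph{$\lambda$-HFC$_{p,d}$} (resp.\ \emph{$\lambda$-HIC$_{p,d}$}) if, for every $k$ and every bounded $f:[\N]^k\to X$, there is $\M$ such that
\[
\|f(\nb)-f(\mb)\|\le\lambda\,\sigma_p(f)
\]
for all $F$-pairs (resp.\ $I$-pairs) of $\M$. The properties \emph{$\lambda$-HFC$_p$} and \emph{$\lambda$-HIC$_p$} are obtained by replacing $\sigma_p(f)$ by $k^{1/p}\Lip(f)$. We omit $\lambda$ when the property holds for some $\lambda$.
\end{definition}

After relabelling, the definition applies to maps on any $[\M]^k$. Restricting a map does not increase the numbers $\Lip_j$. To prove $h_p^*(X)\le\mu$, it is enough to obtain the bound $\mu\sigma_p(f)+\ee$ on the $*$-pairs of some $\M$, for every $f$ and every $\ee>0$. Ramsey's theorem gives $h_p^*(\R)=0$.

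The \emph{position} of a pair $(\nb,\mb)$ is the list of the order relations between the $n_i$ and the $m_j$. For each $k$ there are finitely many positions, and Ramsey's theorem applies to each of them. So if $\mu<h_p^*(X)$, there are a bounded $f:[\N]^k\to X$ and a position $\pi$, interlaced if $*=I$, such that
\begin{equation}\label{eq:bad}
\|f(\nb)-f(\mb)\|>\mu\,\sigma_p(f)\quad\text{for all pairs in position }\pi.
\end{equation}

\section{Stability under sums}

\subsection{Two lemmas}

Let $X$ have a Schauder decomposition such that the projections $P_I$ associated with intervals $I$ of indices have norm at most $1$. We call the decomposition \emph{tight} if, for every bounded family $(x_\alpha)$ in $X$, every ultrafilter $\V$ on its index set and every $\delta>0$, there is $N$ such that
\[
\lim_{\V}\|P_{(N,N']}x_\alpha\|<\delta\quad\text{for all }N'>N.
\]
The same then holds for every larger $N$.

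If $E$ is reflexive, the natural decomposition of $(\sum_nX_n)_E$ is tight. Indeed, with $u_n=\lim_\V\|x_\alpha(n)\|$, the series $\sum_nu_ne_n$ has bounded partial sums, so it converges.

We say that $f:[\M]^k\to X$ is \emph{localized}, with head $N$, if there are finite intervals $W(n)\subset(N,\infty)$, $n\in\M$, with $W(n)<W(m)$ for $n<m$, such that
\[
f(\nb)=f_0(\nb)+\sum_{j=1}^kf_j(\nb),\quad\text{where }f_0(\nb)=P_{\le N}f(\nb),\quad f_j(\nb)=P_{W(n_j)}f(\nb).
\]
If $(\nb,\nb')\in H_j(\M)$, then $n_j$ is not an entry of $\nb'$ and $n_j'$ is not an entry of $\nb$. Hence
\begin{equation}\label{eq:edge}
P_{W(n_j)}(f(\nb)-f(\nb'))=f_j(\nb),\qquad P_{W(n_j')}(f(\nb)-f(\nb'))=-f_j(\nb').
\end{equation}
In particular,
\begin{equation}\label{eq:block}
\|f_j(\nb)\|\le\Lip_j(f)\quad\text{for }\nb\in[\M^\circ]^k,\ 1\le j\le k.
\end{equation}

\begin{lemma}\label{lem:local}
Let $X$ have a tight decomposition, let $f:[\N]^k\to X$ be bounded, and let $\ee>0$ and $N_*\in\N$. There are $\M$ and a localized map $\tilde f:[\M]^k\to X$, with head $N\ge N_*$, such that $\|f(\nb)-\tilde f(\nb)\|\le\ee$ for all $\nb\in[\M]^k$.
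\end{lemma}

\begin{proof}
Put $\delta=\ee/(k+1)$. For $\sbar\in[\N]^j$ with $0\le j<k$, let $N(\sbar)$ be given by tightness, applied to the family $f(\sbar,\cdot)$ and the ultrafilter $\U^{k-j}$. For $\sbar\in[\N]^k$, choose $N(\sbar)$ with $\|P_{>N(\sbar)}f(\sbar)\|<\delta$. Choose integers $N_*\le\nu(0)<\nu(1)<\cdots$ such that $\nu(n)\ge N(\sbar)$ whenever all entries of $\sbar$ are at most $n$.

Put $n_0=0$. For each $0\le j<k$, the tuples $(n_1,\dots,n_j,r,n_{j+1},\dots,n_k)\in[\N]^{k+1}$ such that
\[
\|P_{(\nu(n_j),\nu(r)]}f(\nb)\|<\delta
\]
form a large set. By \eqref{eq:large}, there is $\M$ such that these $k$ inequalities hold for all tuples in $[\M]^{k+1}$.

For $n\in\M$, let $n^-$ be its predecessor in $\M\cup\{0\}$. Put $N=\nu(0)$, $W(n)=(\nu(n^-),\nu(n)]$ and $\tilde f(\nb)=P_{\le N}f(\nb)+\sum_jP_{W(n_j)}f(\nb)$. Then
\[
f(\nb)-\tilde f(\nb)=\sum_{j=0}^{k-1}P_{(\nu(n_j),\nu(n_{j+1}^-)]}f(\nb)+P_{>\nu(n_k)}f(\nb).
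\]
Each of these $k+1$ terms has norm less than $\delta$; the $j$-th one vanishes if $n_{j+1}^-=n_j$.
\end{proof}

Since $\Lip_j(\tilde f)\le\Lip_j(f)+2\ee$, it suffices to consider localized maps when bounding $h_p^*(X)$ from above.

The next lemma is a coordinatewise form of \cite[Proposition 3.1]{Fov1}.

\begin{lemma}\label{lem:finite}
Let $g_i:[\M]^k\to X_i$, $1\le i\le N$, be bounded maps. Let $\lambda>\max_ih_p^*(X_i)$ and $\delta>0$. There are $\M'\subset\M$ and numbers $a_j(i)\ge0$ such that, for all $i$ and $j$,
\begin{align*}
a_j(i)&\le\|g_i(\nb)-g_i(\nb')\| &&\text{for }(\nb,\nb')\in H_j(\M'),\\
\|g_i(\nb)-g_i(\mb)\|&\le\lambda\Big(\sum_{j=1}^ka_j(i)^p\Big)^{1/p}+\delta &&\text{for all $*$-pairs of }\M'.
\end{align*}
Consequently, if $g=(g_i)$ is viewed as a map into $(\sum_{i\le N}X_i)_E$, then
\[
\|g(\nb)-g(\mb)\|\le\lambda M^{(p)}(E)\,\sigma_p(g)+N\delta\quad\text{for all $*$-pairs of }\M'.
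\]
\end{lemma}

\begin{proof}
Let $\eta=\delta/(\lambda k^{1/p})$. Pass to a subset on which each function $\|g_i(\nb)-g_i(\nb')\|$, $(\nb,\nb')\in H_j$, has oscillation at most $\eta$, and let $a_j(i)$ be its infimum there. On this subset, $\Lip_j(g_i)\le a_j(i)+\eta$. Now apply the concentration property of $X_1,\dots,X_N$ in turn. The last assertion follows from $p$-convexity, because $\|\sum_ia_j(i)e_i\|\le\Lip_j(g)$.
\end{proof}

\subsection{Unconditional sums}

\begin{proof}[Proof of Theorem \ref{thm:E}\,\emph{(a)}]
We may assume that $\sup_nh_p^*(X_n)$ is finite. Let $\lambda$ be larger than this supremum, and let $f:[\M]^k\to X$ be bounded and localized, with head $N$. Fix $\delta>0$. Apply Lemma \ref{lem:finite} to the $N$ coordinates of $f_0$, and put
\[
a_j=\sum_{i\le N}a_j(i)e_i,\qquad a=\Big(\sum_{j=1}^ka_j^p\Big)^{1/p},\qquad w(\nb)=\sum_{j=1}^k|f_j(\nb)|.
\]
For $(\nb,\nb')\in H_j(\M')$, the vectors $a_j$, $|f_j(\nb)|$ and $|f_j(\nb')|$ are disjointly supported. By \eqref{eq:edge}, their sum is dominated by $|f(\nb)-f(\nb')|$. Therefore
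\begin{equation}\label{eq:key}
\big\|a_j+|f_j(\nb)|+|f_j(\nb')|\big\|\le\Lip_j(f).
\end{equation}
On the other hand, every $*$-pair of $\M'$ satisfies
\begin{equation}\label{eq:diag}
\|f(\nb)-f(\mb)\|\le\|\lambda a+w(\nb)+w(\mb)\|+N\delta.
\end{equation}

For $\nb\in[(\M')^\circ]^k$, put $y_j(\nb)=a_j+|f_j(\nb)|$. Then $\|y_j(\nb)\|\le\Lip_j(f)$ by \eqref{eq:key}, and disjointness of supports gives
\[
\Big(\sum_{j=1}^ky_j(\nb)^p\Big)^{1/p}=a+w(\nb).
\]
In particular, $\|a+w(\nb)\|\le M\sigma_p(f)$. Let $(\nb,\mb)$ be a $*$-pair of $(\M')^\circ$.

If $*=F$ and $\lambda\ge2$, then
\[
\lambda a+w(\nb)+w(\mb)\le\frac\lambda2\big(a+w(\nb)\big)+\frac\lambda2\big(a+w(\mb)\big).
\]
If $*=I$ and $\lambda\ge2^{1/p}$, then $a$, $w(\nb)$ and $w(\mb)$ are disjointly supported, so
\[
\lambda a+w(\nb)+w(\mb)\le\frac{\lambda}{2^{1/p}}\Big(\sum_{j=1}^ky_j(\nb)^p+\sum_{j=1}^ky_j(\mb)^p\Big)^{1/p}.
\]
In both cases the right-hand side has norm at most $\lambda M\sigma_p(f)$; in the second case we apply $p$-convexity once, to $2k$ vectors. Since $\delta$ was chosen after $N$, the result follows from \eqref{eq:diag}.
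\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}]
We keep the notation of the previous proof, with $E=\ell_p$. Let $\theta=1$ if $*=I$ and $\theta=2^{1-1/p}$ if $*=F$, and assume $\lambda\ge\theta$. After shrinking $\M'$, there are numbers $b_j\ge0$ such that $b_j\le\|f_j(\nb)\|^p\le b_j+\delta$ on $[\M']^k$. Then \eqref{eq:key} gives
\[
\|a_j\|^p+2b_j\le\Lip_j(f)^p.
\]
For a $*$-pair of $\M'$ we have $\|w(\nb)+w(\mb)\|^p\le\theta^p(\|w(\nb)\|^p+\|w(\mb)\|^p)$. This holds by disjointness if $*=I$, and by convexity if $*=F$. Hence
\[
\|\lambda a+w(\nb)+w(\mb)\|^p\le\lambda^p\sum_{j=1}^k\|a_j\|^p+2\theta^p\sum_{j=1}^k(b_j+\delta)\le\lambda^p\big(\sigma_p(f)^p+2k\delta\big).
\]
With \eqref{eq:diag}, this proves the upper bounds.

The space $X$ contains $\ell_p$ and each $X_n$ isometrically, so it remains to check that $h_p^*(\ell_p)\ge\theta$. The map $n\mapsto e_n$ gives $h_p^I(\ell_p)\ge1$. The map $f(\nb)=\sum_j(-1)^je_{n_j}$ satisfies $\sigma_p(f)^p=2k$ and
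\[
\|f(n_1,\dots,n_k)-f(n_2,\dots,n_{k+1})\|^p=2+2^p(k-1).
\]
Letting $k\to\infty$ gives $h_p^F(\ell_p)\ge2^{1-1/p}$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:E}\,\emph{(b)} and \emph{(c)}]
First, $h_p^*(Z)\ge1$ when $Z$ is infinite-dimensional. To see this, take $k=1$ and a bounded separated sequence whose mutual distances are almost equal.

Let $0<\mu<h_p^*(Z)$, and let $f$ and $\pi$ be as in \eqref{eq:bad}. Note that $\sigma_p(f)>0$. Given $u_1,\dots,u_r\in E$, define $\Phi:[\N]^{rk}\to E(\ell_p(Z))$ as follows. Write the variable as a concatenation $(\nb^1,\dots,\nb^r)$ of $k$-tuples, and let the $i$-th coordinate of its image be
\[
\big(u_1(i)f(\nb^1),\dots,u_r(i)f(\nb^r),0,\dots\big)\in\ell_p(Z).
\]
Then $\sigma_p(\Phi)\le\sigma_p(f)(\sum_l\|u_l\|^p)^{1/p}$. In any $\M$ we can choose $r$ pairs $(\nb^l,\mb^l)$ in position $\pi$, each entirely to the right of the previous one. Their concatenation is a $*$-pair, and the distance between its images under $\Phi$ is at least $\mu\,\sigma_p(f)\|(\sum_l|u_l|^p)^{1/p}\|$. This proves (b).

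If $M=\infty$, then (c) follows from (b) with $Z=\ell_p$. If $E$ is not reflexive, it contains $c_0$ or $\ell_1$. The Hamming graphs embed into $\ell_1$ isometrically, and into $c_0$ with uniformly bounded distortion by Aharoni's theorem \cite{Aharoni}. So $E$ fails HIC$_{p,d}$, and so does $E(\ell_p)$.
\end{proof}

A sum $(\sum_nX_n)_E$ of non-zero spaces contains $E$ and each $X_n$ isometrically. The last assertion of Theorem \ref{thm:E} is therefore a consequence of (a) and the following example.

\begin{prop}\label{prop:example}
There is a reflexive space $E$ with a normalized $1$-unconditional basis such that $M^{(p)}(E)=1$, $h_p^I(E)\ge2^{1/p}$ and $h_p^F(E)\ge2$.
\end{prop}

\begin{proof}
Fix $K\in\N$ and let $\Gamma=[\N]^{K+1}\times\{0,1\}$. Write its elements as $(\bb,n,\iota)$ with $\bb\in[\N]^K$, and let $\Gamma_n$ be the finite set of elements with a given $n$. Let $E_K$ be the completion of $c_{00}(\Gamma)$ for the maximum of the three quantities
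\[
\|x\|_\infty,\qquad\frac12\Big(\sum_n\|x1_{\Gamma_n}\|_\infty^p\Big)^{1/p},\qquad
\sup_{\substack{(\bb,n),(\cb,m)\\ \dH(\bb,\cb)=K}}\big(|x(\bb,n,0)|^p+|x(\cb,m,0)|^p\big)^{1/p}.
\]
Each of them is $p$-convex with constant $1$, and hence so is their maximum. The unit vectors form a normalized $1$-unconditional basis. The norm is equivalent to the second quantity, so $E_K$ is reflexive.

Put $\rho(\ab,\bb)=1-\dH(\ab,\bb)/K$. Define $f:[\N]^{K+1}\to E_K$ by letting $f(\ab,n)$ be supported on $\Gamma_n$, with value $\rho(\ab,\bb)$ at $(\bb,n,0)$ and value $2\rho(\ab,\bb)-1$ at $(\bb,n,1)$.

Changing one entry of $\ab$ changes $\rho(\ab,\bb)$ by at most $1/K$. So $\Lip_j(f)\le2/K$ for $j\le K$. If $\dH(\bb,\cb)=K$, the triangle inequality gives $\rho(\ab,\bb)+\rho(\ab,\cb)\le1$. It follows that all three quantities are at most $1$ for $x=f(\ab,n)-f(\ab,n')$. Hence
\[
\sigma_p(f)^p\le1+2^pK^{1-p}.
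\]

If $(\ab,n)$ and $(\ab',n')$ are interlaced, the coordinates $(\ab,n,0)$ and $(\ab',n',0)$ show that $\|f(\ab,n)-f(\ab',n')\|\ge2^{1/p}$. If $\dH(\ab,\ab')=K$, the coordinate $(\ab,n,1)$ shows that $\|f(\ab,n)-f(\ab',n)\|\ge2$. Pairs of both kinds occur in every $\M$. Since $K^{1-p}\to0$, the space $E=(\sum_KE_K)_{\ell_p}$ has the required properties.
\end{proof}

\subsection{James tree sums}

In this subsection, $E$ and $M$ are as in Theorem \ref{thm:tree}. If a disjoint family $\Sc$ is partitioned into $\Sc_1,\dots,\Sc_r$, then $p$-convexity gives
\begin{equation}\label{eq:upper}
\|x\|_\Sc\le M\Big(\sum_{l=1}^r\|x\|_{\Sc_l}^p\Big)^{1/p}.
\end{equation}
For an interval $I$ of integers, let $P_I$ be the restriction to the nodes whose length is in $I$. A segment meets this set of nodes in a segment or not at all, so $\|P_I\|\le1$. This gives the \emph{level decomposition} of $JT_E(Z)$.

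For $A\subset\T$, let $[x]_A$ be the supremum of $\|x\|_\Sc$ over the disjoint families whose initial nodes lie in $A$. Let $[x]_{A,k}$ be the same supremum, restricted to families whose initial nodes have at most $k$ different lengths. Both are seminorms dominated by $\|x\|$.

A \emph{skeleton} is a finite, possibly empty, union of branches. A skeleton contains all the predecessors of its nodes. So a segment whose initial node is outside a skeleton does not meet it.

\begin{lemma}\label{lem:skeleton}
\begin{enumerate}
\item[(i)] The level decomposition of $JT_E(Z)$ is tight.
\item[(ii)] Let $(x_\alpha)$ be a bounded family in $JT_E(Z)$, $\V$ an ultrafilter on its index set, $k\in\N$ and $\delta>0$. There is a skeleton $B$ such that $\lim_\V[x_\alpha]_{B'\setminus B,k}\le\delta$ for every skeleton $B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts rest on one observation. Suppose that $A_1,A_2,\dots$ are pairwise disjoint finite sets of nodes, and that $\Sc_\alpha^l$ is a disjoint family with initial nodes in $A_l$. Suppose also that, for each $L$, the union $\bigcup_{l\le L}\Sc_\alpha^l$ is a disjoint family for all $\alpha$ in some member of $\V$. Then
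\begin{equation}\label{eq:obs}
\inf_l\,\lim_\V\|x_\alpha\|_{\Sc_\alpha^l}=0.
\end{equation}
Indeed, the vectors $u_l=\lim_\V\sum_{S\in\Sc_\alpha^l}\|x_\alpha(S)\|e_{\min S}$ exist because $A_l$ is finite. They are disjointly supported, and $\|\sum_{l\le L}u_l\|\le\sup_\alpha\|x_\alpha\|$ for all $L$. If their norms were bounded below, they would span a copy of $c_0$ in $E$.

(i) If tightness fails, there are a bounded family $(x_\alpha)$, an ultrafilter $\V$, a number $\delta>0$ and successive finite intervals $I_l$ such that $\lim_\V\|P_{I_l}x_\alpha\|\ge\delta$. Let $A_l$ be the set of nodes with length in $I_l$. Choose a family $\Sc_\alpha^l$ of segments inside $A_l$ that norms $P_{I_l}x_\alpha$. This contradicts \eqref{eq:obs}.

(ii) Put $\eta=\delta/(2k)$. We first find a skeleton $B$ such that
\begin{equation}\label{eq:weak}
\lim_\V[x_\alpha]_A\le\eta\quad\text{for every finite }A\subset\T\setminus B.
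\end{equation}
Suppose that there is none, and start from $B_0=\varnothing$. Given a skeleton $B_{l-1}$, choose a finite set $A_l\subset\T\setminus B_{l-1}$ with $\lim_\V[x_\alpha]_{A_l}>\eta$. Choose disjoint families $\Sc_\alpha^l$, with initial nodes in $A_l$, such that $\lim_\V\|x_\alpha\|_{\Sc_\alpha^l}\ge\eta/2$. For $s\in A_l$, let $\beta_\alpha(s)$ be a branch through $s$ that contains the segment of $\Sc_\alpha^l$ starting at $s$, if there is one. Let $\beta(s)$ be the $\V$-limit of $\beta_\alpha(s)$ in the Cantor set, and put $B_l=B_{l-1}\cup\bigcup_{s\in A_l}\beta(s)$.

Since $A_l\subset B_l$, the sets $A_l$ are pairwise disjoint. Let $s\in A_l$ and $s'\in A_{l'}$ with $l<l'$. Then $s'\notin\beta(s)$, so $s'\notin\beta_\alpha(s)$ for all $\alpha$ in a member of $\V$. For these $\alpha$, no segment starting at $s'$ meets $\beta_\alpha(s)$. Thus the observation applies, and \eqref{eq:obs} is contradicted. This proves \eqref{eq:weak}.

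Now let $B'$ be a skeleton. Choose $d$ so that distinct branches of $B\cup B'$ have distinct nodes of length $d$, and put $A=\{s\in B'\setminus B:|s|\le d\}$. Let $\Sc$ be a disjoint family whose initial nodes lie in $B'\setminus B$ and have a common length $d'$. If $d'\le d$, then $\|x\|_\Sc\le[x]_A$.

If $d'>d$, these initial nodes lie on distinct branches of $B'$, none of which is a branch of $B$. Their predecessors of length $d$ are therefore distinct elements of $A$. Extend each $S\in\Sc$ down to this predecessor, obtaining a segment $\hat S$. Both $\{\hat S\}$ and $\{\hat S\setminus S\}$ are disjoint families with initial nodes in $A$, and $x(S)=x(\hat S)-x(\hat S\setminus S)$. Hence $\|x\|_\Sc\le2[x]_A$.

It follows that $[x]_{B'\setminus B,k}\le2k[x]_A$ for every $x$, and \eqref{eq:weak} completes the proof.
\end{proof}

The next lemma is the main step. It controls a map on a Hamming graph outside one fixed skeleton.

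\begin{lemma}\label{lem:off}
Let $f:[\N]^k\to JT_E(Z)$ be bounded, with finitely supported values, and let $\ee>0$. There are a skeleton $B_0$ and a set $\M$ such that
\[
[f(\nb)]_{\T\setminus B_0,k}\le M\sigma_p(f)+\ee\quad\text{for all }\nb\in[\M]^k.
\]
\end{lemma}

\begin{proof}
Let $\delta=\ee/(2Mk^{1/p})$. For $\sbar\in[\N]^j$ with $0\le j<k$, let $B(\sbar)$ be given by Lemma \ref{lem:skeleton}\,(ii), applied to the family $f(\sbar,\cdot)$ and the ultrafilter $\U^{k-j}$. For $\sbar\in[\N]^k$, let $B(\sbar)$ be a skeleton containing the support of $f(\sbar)$. Put $B_0=B(\varnothing)$ and
\[
A_j(\nb)=B(n_1,\dots,n_j)\setminus B(n_1,\dots,n_{j-1}),\qquad1\le j\le k.
\]

Fix $n_1<\dots<n_j$; this fixes $A_j(\nb)$. By the choice of $B(n_1,\dots,n_{j-1})$,
\[
\lim_{m,\U}\ \lim_{n_{j+1},\U}\cdots\lim_{n_k,\U}\ \big[f(n_1,\dots,n_{j-1},m,n_{j+1},\dots,n_k)\big]_{A_j(\nb),k}\le\delta.
\]
So the edges $(\nb,\nb')\in H_j(\N)$ with $[f(\nb')]_{A_j(\nb),k}<2\delta$ form a large subset of $[\N]^{k+1}$. By \eqref{eq:large}, there is $\M_1$ such that this inequality holds on $H_j(\M_1)$ for every $j$. Put $\M=\M_1^\circ$. For $\nb\in[\M]^k$, the triangle inequality along an edge in direction $j$ gives
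\[
[f(\nb)]_{A_j(\nb),k}\le\Lip_j(f)+2\delta.
\]

Consider a segment whose initial node $s$ is outside $B_0$. If $s\notin B(\nb)$, the segment misses the support of $f(\nb)$. Otherwise $s\in A_j(\nb)$, where $j$ is the least index with $s\in B(n_1,\dots,n_j)$. Grouping the segments according to $j$ and using \eqref{eq:upper}, we obtain
\[
[f(\nb)]_{\T\setminus B_0,k}\le M\Big(\sum_{j=1}^k(\Lip_j(f)+2\delta)^p\Big)^{1/p}\le M\sigma_p(f)+\ee.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
We may assume that $h_p^I(Z)$ is finite. Let $\lambda>h_p^I(Z)$, let $\varphi:[\N]^k\to JT_E(Z)$ be bounded, and let $\ee>0$. By uniform approximation, we may assume that the values of $\varphi$ are finitely supported.

\smallskip
\emph{Step 1: reduction.} Let $B_0$ and $\M_0$ be given by Lemma \ref{lem:off}. By Lemmas \ref{lem:local} and \ref{lem:skeleton}\,(i), there are $\M\subset\M_0$ and a localized map $f$ on $[\M]^k$ within $\ee$ of $\varphi$. We take its head $N$ so large that distinct branches of $B_0$ have distinct nodes of length $N$. Enlarge $B_0$ to a skeleton $B$ with exactly one branch through each node of length $N$. Then $\sigma_p(f)\le\sigma_p(\varphi)+2k^{1/p}\ee$ and
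\begin{equation}\label{eq:offB}
[f(\nb)]_{\T\setminus B,k}\le M\sigma_p(\varphi)+2\ee\quad\text{for }\nb\in[\M]^k.
\end{equation}

\smallskip
\emph{Step 2: collapsing the skeleton.} Let $\mathcal F$ be the finite tree $\{s\in B:|s|\le N+k\}$. Define $G(\nb)\in JT_E(Z)$, supported on $\mathcal F$, as follows. If $|s|\le N$, put $G(\nb)(s)=f(\nb)(s)$. If $s$ is the node of length $N+j$ on a branch $\beta$ of $B$, put
\[
G(\nb)(s)=\sum_{t\in\beta}f_j(\nb)(t).
\]

Let $(\nb,\mb)$ be an interlaced pair or an edge of $\M$. In both cases $n_j\le m_j$ for all $j$, and $m_j<n_{j+1}$ for $j<k$. Put $N_0=N$ and $N_j=\max W(m_j)$, and define the \emph{bands}
\[
D_j=\{s\in\T:N_{j-1}<|s|\le N_j\},\qquad1\le j\le k.
\]
Both $f_j(\nb)$ and $f_j(\mb)$ are supported in $D_j$. A \emph{cell} is a singleton $\{s\}$ with $|s|\le N$, or a set $\beta\cap D_j$ with $\beta$ a branch of $B$. The cells correspond to the nodes of $\mathcal F$, and the value of $G(\nb)-G(\mb)$ at a node is the sum of $f(\nb)-f(\mb)$ over the corresponding cell. Disjoint families in $\mathcal F$ correspond to disjoint families of segments that are unions of cells. Therefore
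\begin{equation}\label{eq:collapse}
\|G(\nb)-G(\mb)\|=\sup_\Sc\|f(\nb)-f(\mb)\|_\Sc,
\end{equation}
where $\Sc$ ranges over the disjoint families of segments that are unions of cells. Applied to edges, this gives $\Lip_j(G)\le\Lip_j(f)$.

There are finitely many disjoint families in $\mathcal F$. By Ramsey's theorem, after passing to a subset, a single family $\mathcal R$ norms $G(\nb)-G(\mb)$ for all interlaced pairs. The map $\nb\mapsto(G(\nb)(S))_{S\in\mathcal R}$ takes its values in a finite $E$-sum of copies of $Z$, and its directional Lipschitz constants are at most those of $G$. Lemma \ref{lem:finite} gives $\M'\subset\M$ such that
\begin{equation}\label{eq:G}
\|G(\nb)-G(\mb)\|\le\lambda M\sigma_p(f)+\ee\quad\text{for }(\nb,\mb)\in I_k(\M').
\end{equation}

\smallskip
\emph{Step 3: cutting the segments.} Fix $(\nb,\mb)\in I_k((\M')^\circ)$, with its bands and cells, and put $x=f(\nb)-f(\mb)$. By \eqref{eq:block},
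\[
\|x1_{D_j}\|=\|f_j(\nb)-f_j(\mb)\|\le2\Lip_j(f).
\]
Let $\Sc$ be a disjoint family. Since $x$ vanishes on the nodes of length greater than $N_k$, we may assume that the segments of $\Sc$ contain no such node. We cut each $S\in\Sc$ into five segments $S^0,\dots,S^4$, some of which may be empty.
\begin{itemize}
\item The set $S\cap B$ lies on a branch of $B$. Let $S^0$ be the union of the cells contained in it. The rest of $S\cap B$ consists of at most two end pieces $S^1$ and $S^2$, each inside a single band.
\item The set $S\setminus B$ contains no node of length at most $N$. Let $S^3$ be its part in the lowest band that it meets, and let $S^4$ be the rest. If $S^4$ is not empty, its initial node is outside $B$ and has length $N_j+1$ for some $1\le j<k$.
\end{itemize}
Let $\Sc^i$ be the family of the non-empty pieces $S^i$. By the triangle inequality and the symmetry of the basis of $E$, we have $\|x\|_\Sc\le\sum_{i=0}^4\|x\|_{\Sc^i}$. The five terms satisfy
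\begin{align*}
\|x\|_{\Sc^0}&\le\lambda M\sigma_p(f)+\ee &&\text{by \eqref{eq:collapse} and \eqref{eq:G}},\\
\|x\|_{\Sc^i}&\le M\Big(\sum_{j=1}^k\|x1_{D_j}\|^p\Big)^{1/p}\le2M\sigma_p(f) &&\text{for $i=1,2,3$, by \eqref{eq:upper}},\\
\|x\|_{\Sc^4}&\le[x]_{\T\setminus B,k}\le2M\sigma_p(\varphi)+4\ee &&\text{by \eqref{eq:offB}}.
\end{align*}
Taking the supremum over $\Sc$ and returning to $\varphi$, we obtain
\[
\|\varphi(\nb)-\varphi(\mb)\|\le M(\lambda+8)\,\sigma_p(\varphi)+\big(7+2M(\lambda+6)k^{1/p}\big)\ee.
\]
Since $\ee>0$ and $\lambda>h_p^I(Z)$ were arbitrary, the theorem follows.
\end{proof}

\section{Applications}

\subsection{A non-Asplund space with concentration}

Recall that a separable Banach space is Asplund if and only if its dual is separable.

Let $T^*$ be the original Tsirelson space. It is reflexive, and its unit vectors form a normalized $1$-unconditional basis that is $p$-convex for every $p<\infty$ (see \cite{CS}). Its symmetrization $S(T^*)$ is the completion of $c_{00}$ for the norm
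\[
\|x\|=\sup_\tau\Big\|\sum_ix_ie_{\tau(i)}\Big\|_{T^*},
\]
where $\tau$ ranges over the permutations of $\N$. The following properties are known (see \cite[Chapter X]{CS}); we include the short argument.

\begin{lemma}\label{lem:ST}
The space $S(T^*)$ is reflexive. Its basis is normalized, $1$-symmetric and $p$-convex for every $p<\infty$.
\end{lemma}

\begin{proof}
The assertions about the basis are immediate, so we only have to exclude $c_0$. Suppose that $(y_l)$ is a normalized block sequence with bounded partial sums. Since $\|e_1+\dots+e_n\|_{T^*}\to\infty$, we have $\|y_l\|_\infty\to0$.

We construct successive blocks $z_r$ in $T^*$. Suppose that $z_1,\dots,z_r$ are supported in $[1,n]$. Choose a new index $l$ with $n\|y_l\|_\infty<1/4$, rearrange $y_l$ so that its $T^*$-norm exceeds $3/4$, and delete its first $n$ coordinates. This gives $z_{r+1}$, with $\|z_{r+1}\|_{T^*}>1/2$. Each sum $z_1+\dots+z_r$ is a rearrangement of a restriction of a partial sum of $(y_l)$, so these sums are bounded in $T^*$. This contradicts the reflexivity of $T^*$.
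\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asplund}]
Since $h_p^I(\R)=0$, Theorem \ref{thm:tree} gives $h_2^I(JT)\le8$. Together with Lemma \ref{lem:ST}, it also shows that the separable space $X=JT_{S(T^*)}(\R)$ has HIC$_{p,d}$ for every $p\in(1,\infty)$.

Each branch $\beta$ defines a functional $x\mapsto\sum_{s\in\beta}x(s)$ of norm one on $X$. Evaluating at a node that lies on only one of two given branches shows that these functionals are at mutual distance at least $1$. So $X^*$ is not separable.
\end{proof}

In particular, the Hamming graphs do not equi-Lipschitz embed into $JT$.

\subsection{The non-directional properties}

The stability theorems use the directional constants $\Lip_j$. The next result shows that this cannot be avoided.

\begin{prop}\label{prop:nondir}
The space $\ell_p(X)$ has HIC$_p$ (resp.\ HFC$_p$) if and only if $X$ has HIC$_{p,d}$ (resp.\ HFC$_{p,d}$).
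\end{prop}

\begin{proof}
One implication follows from Theorem \ref{thm:lp}, since $\sigma_p(f)\le k^{1/p}\Lip(f)$.

Conversely, suppose that $\ell_p(X)$ has $\lambda$-HIC$_p$ (resp.\ $\lambda$-HFC$_p$). Let $\pi$ be the interlaced position (resp.\ the position $n_k<m_1$). Let $f:[\N]^k\to X$ be bounded, and let $\mu>\lambda$. We claim that, on some $\M$, all pairs in position $\pi$ satisfy $\|f(\nb)-f(\mb)\|\le\mu\sigma_p(f)$.

If not, then by Ramsey's theorem we may assume that \eqref{eq:bad} holds. For $K\in\N$, define
\[
\Phi(n_1,\dots,n_{K+k-1})=\big(f(n_l,\dots,n_{l+k-1})\big)_{l=1}^K\in\ell_p(X).
\]
A given variable occupies each of the $k$ places in at most one of the $K$ windows, so $\Lip(\Phi)\le\sigma_p(f)$. If two $(K+k-1)$-tuples are interlaced (resp.\ one lies entirely to the left of the other), their corresponding windows are in position $\pi$. Hence
\[
K^{1/p}\mu\,\sigma_p(f)\le\lambda(K+k-1)^{1/p}\sigma_p(f).
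\]
Since $\sigma_p(f)>0$, this fails for large $K$, which proves the claim.

The claim settles the interlaced case. In the other case, we compare two arbitrary elements of $[\M]^k$ with a third one to the right of both, and obtain the constant $2\mu$.
\end{proof}

\begin{corollary}
For every $p\in(1,\infty)$, there is a reflexive space $X$ with HFC$_p$ such that $X$ fails HIC$_{p,d}$ and $\ell_p(X)$ fails HIC$_p$.
\end{corollary}

\begin{proof}
We use the dual of a Tirilman space; Causey \cite{Causey} used such duals to separate linear asymptotic properties. Let $1/p+1/q=1$ and $0<\gamma<1$. The Tirilman space $V=Ti(q,\gamma)$ of \cite{CS} is the completion of $c_{00}$ for the norm satisfying
\[
\|x\|=\max\Big\{\|x\|_\infty,\ \gamma\sup r^{-1/p}\sum_{i=1}^r\|x1_{A_i}\|\Big\},
\]
where the supremum is over all $r$ and all finite sets $A_1<\dots<A_r$. Its basis is $1$-unconditional and isometrically equivalent to its subsequences. H\"older's inequality and induction give $\|x\|\le\|x\|_{\ell_q}$.

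Sar{\i} \cite[Section 6]{Sari} proved that, for a suitable $\gamma$, the space $V$ contains no symmetric basic sequence. Fix such a $\gamma$. Then $V$ is reflexive and its basis is not equivalent to that of $\ell_q$. So the basis $(e_n^*)$ of $X=V^*$ is not dominated by the basis of $\ell_p$.

The map $f(\nb)=\sum_ja_je_{n_j}^*$ satisfies $\sigma_p(f)\le2\|a\|_{\ell_p}$, while $\|f(\nb)-f(\mb)\|\ge\|\sum_ja_je_j^*\|$ on interlaced pairs. Thus $X$ fails HIC$_{p,d}$. By Proposition \ref{prop:nondir}, $\ell_p(X)$ fails HIC$_p$.

By duality, the sum of $k$ successive blocks in the unit ball of $X$ has norm at most $\gamma^{-1}k^{1/p}$. For a localized map $f$ into $X$, \eqref{eq:block} therefore gives $\|\sum_{j\ge1}f_j(\nb)\|\le\gamma^{-1}k^{1/p}\Lip(f)$ on $[\M^\circ]^k$. The map $f_0$ is bounded and has finite-dimensional range, so it is almost constant on a subset. By Lemma \ref{lem:local}, $X$ has HFC$_p$.
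\end{proof}

\section{Final remarks and open problems}

Theorem \ref{thm:lp} does not extend to continuous sums. For these, the relevant condition on the summand is local.

\begin{prop}
The Bochner space $L_p([0,1];Z)$ has HIC$_{p,d}$ if and only if $Z$ has Rademacher type $p$.
\end{prop}

\begin{proof}
Let $(r_n)$ be the Rademacher functions and let $f(\nb)=\sum_jr_{n_j}z_j$. Then $\Lip_j(f)\le2\|z_j\|$. For interlaced pairs, taking a conditional expectation gives $\|f(\nb)-f(\mb)\|\ge\|\sum_jr_jz_j\|_{L_p}$. So HIC$_{p,d}$ implies that $Z$ has type $p$.

Conversely, if $Z$ has type $p$, then so does $Y=L_p([0,1];Z)$. By the theorem of Ivanisvili, van Handel and Volberg \cite{IHV}, $Y$ has Enflo type $p$. This means that there is $C$ such that, for every map from a discrete cube into $Y$, the mean $p$-th power of the diagonals is at most $C^p$ times the sum over all directions of the mean $p$-th powers of the edges. Given $f:[\N]^k\to Y$, apply this to its restriction to $\prod_j\{2j-1,2j\}$. We obtain disjoint tuples $\nb,\mb$ with $\|f(\nb)-f(\mb)\|\le C\sigma_p(f)$. The existence of such a disjoint pair for every $f$ is property HC$_{p,d}$, which is equivalent to HIC$_{p,d}$ by \cite[Section 2]{Fov1}.
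\end{proof}

\begin{rmk}
The infimum defining $h_p^*$ need not be attained, so Theorem \ref{thm:lp} has to be stated in terms of infima. For example, $h_2^I(\ell_2)=1$, but $\ell_2$ fails $1$-HIC$_{2,d}$. Indeed, the matrix $(2^{-n-m})_{n,m}$ has norm $1/3$, so there are orthonormal sequences $(u_n)$ and $(v_n)$ with $\langle u_n,v_m\rangle=2^{-n-m}$. The map $f(n_1,n_2)=u_{n_1}+v_{n_2}$ has $\sigma_2(f)^2=4$, while every interlaced pair satisfies
\[
\|f(\nb)-f(\mb)\|^2=4+2(2^{-n_1}-2^{-m_1})(2^{-n_2}-2^{-m_2})>4.
\]
\end{rmk}

Two quantitative questions remain. For a reflexive $E$ with $M^{(p)}(E)=1$, Theorem \ref{thm:E} determines the constant of the sum once the constants of the summands reach the threshold $2^{1/p}$ or $2$. Below the threshold the answer depends on $E$, as $\ell_p$ and Proposition \ref{prop:example} show.

\begin{pb}
For which such $E$ is $h_p^I\big((\sum_nX_n)_E\big)=\sup_nh_p^I(X_n)$ for all infinite-dimensional spaces $X_n$?
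\end{pb}

We do not claim that the constant $8$ in Theorem \ref{thm:tree} is optimal.

\begin{pb}
What is the best bound for $h_p^I(JT_{\ell_p}(Z))$ in terms of $h_p^I(Z)$? What is the value of $h_2^I(JT)$?
\end{pb}

\end{document}
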